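\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bI}{\mathbf I}\newcommand{\bJ}{\mathbf J}\newcommand{\bK}{\mathbf K}
\newcommand{\JJ}{\mathbb J}\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}\newcommand{\cU}{\mathcal U}\newcommand{\cX}{\mathcal X}
\newcommand{\tG}{\widetilde{\mathcal G}}
\newcommand{\ad}{\operatorname{ad}}\newcommand{\tr}{\operatorname{tr}}
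\newcommand{\im}{\operatorname{im}}\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\dbar}{\bar\partial}

\title[The weak coupling limit]{The weak coupling limit for\\ universal Hitchin moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'Alvarez-C\'onsul, Garcia-Fernandez, Garc\'ia-Prada and Trautwein attached pseudo-K\"ahler structures to two universal moduli spaces, of Higgs bundles and of flat connections on a varying Riemann surface. They conjectured that the two are related by an adiabatic limit as the coupling constant tends to zero. We prove this, with an exact formula for the error. We show that the underlying equations coincide, and that at every value of the coupling constant the two structures belong to one explicit twistor family. The results hold over compact K\"ahler manifolds of any dimension, wherever the moduli spaces involved are smooth.
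\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper concerns the moduli space of solutions of Hitchin's equations when the complex structure of the base is one of the unknowns. For a fixed Riemann surface, the moduli spaces of Higgs bundles and of flat connections are one hyperk\"ahler manifold seen in two complex structures \cite{H1}. We determine what becomes of this relation when the surface moves.

To state the problem, let $X$ be a closed surface of genus at least two with an area form $\omega$. Let $G$ be a compact connected semisimple Lie group, $B$ an invariant inner product on its Lie algebra, and $E$ a principal $G$-bundle over $X$. The \emph{coupled harmonic equations} of \cite{AGGT}, for a complex structure $J$ on $X$, a connection $A$ on $E$ and $\psi\in\Omega^1(\ad E)$, are
\begin{equation}\label{eq:intro}
\left.\begin{array}{l}
F_A=\tfrac12[\psi\wedge\psi],\qquad d_A\psi=0,\qquad d_A^*\psi=0\\[2pt]
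S_J-\alpha*d\,B(\Lambda F_A,*\psi)=\text{const.}
\end{array}\right\}.
\end{equation}
Here $S_J$ is the scalar curvature of $\omega(\cdot,J\cdot)$ and $\alpha>0$ is a coupling constant. Omitting the term in $\alpha$ gives Hitchin's equations on a surface of constant curvature.

For a sign $\varepsilon=\pm1$ and small $\alpha$, the paper \cite{AGGT} constructs a complex structure $\JJ$ and a Hermitian tensor $\mathbf g^{\JJ}_{\alpha,\varepsilon}$ on a non-empty open subset of the moduli space of \eqref{eq:intro}. It constructs a second pair $\mathbb I$, $\mathbf g^{\mathbb I}_{\alpha,\varepsilon}$ on an open subset of the moduli space of the uncoupled system. The first pair is adapted to flat connections and the second to Higgs bundles. Both tensors are pseudo-K\"ahler metrics if $\varepsilon=-1$, while their non-degeneracy for $\varepsilon=1$ is not decided. Two problems are left open in the introduction of \cite{AGGT}. The first is whether the $2$-form of $\mathbf g^{\JJ}_{\alpha,\varepsilon}$ restricts on the fibres to a multiple of Hitchin's K\"ahler form. The second, suggested by twistor theory, is the conjecture that in a suitable adiabatic sense
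\begin{equation}\label{eq:conj}
\mathbf g^{\JJ}_{\alpha,\varepsilon}\longrightarrow \mathbf g^{\mathbb I}_{\tilde\alpha,\varepsilon}\qquad\text{as }\alpha\to0 .
\end{equation}
We solve both problems. Our arguments do not depend on the dimension, so from \S\ref{sec:flat} onwards $X$ is any compact symplectic manifold with compatible K\"ahler structures.

After the preliminaries of \S\ref{sec:flat}, we define in \S\ref{sec:family} complex structures $\JJ_\lambda$ and closed $(1,1)$-forms on the space of triples $(J,A,\psi)$, depending on a twistor parameter $\lambda\in\RR$. The two structures of \cite{AGGT} are the cases $\lambda=0$ and $\lambda=1$. We also prove that the coupling term in \eqref{eq:intro}, and its analogue in higher dimensions, vanishes as a consequence of the other equations (Theorem~\ref{thm:decouple}). There is therefore a single moduli space $\cU$, independent of $\alpha$, on which the comparison \eqref{eq:conj} can be made. It is the product of a moduli space $\cB$ of constant scalar curvature K\"ahler (cscK) structures and a moduli space $\cM$ of flat connections.

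In \S\ref{sec:reduction} we show that the whole family descends to $\cU$, with no restriction on $\alpha$, and we compute it (Theorem~\ref{thm:main}). On a tangent vector $(b,u)$ to $\cB\times\cM$ the metric is
\begin{equation}\label{eq:intro-metric}
g_{\lambda,\alpha}=\varepsilon|b|^2+\alpha\,\Big|u-\Big(\lambda+\frac{1+\lambda^2}{2}\bK\Big)\nu(b)\Big|^2-\alpha\,\frac{(1+\lambda^2)^2}{4}\,|\nu(b)|^2 .
\end{equation}
The last two norms and the complex structure $\bK$ belong to the hyperk\"ahler structure of the fibre, and $\nu(b)$ is the harmonic part of the contraction of $b$ with the Higgs field. This answers the first question affirmatively. It also says exactly where the tensors with $\varepsilon=1$ are degenerate and where they are K\"ahler (Corollary~\ref{cor:signature}).

In \S\ref{sec:limit} we prove \eqref{eq:conj}. The fibres of $\cU\to\cB$ shrink as $\alpha\to0$, and both tensors trivially tend to $\varepsilon|b|^2$. We therefore measure their difference with a Riemannian metric whose fibres shrink at the same rate. In this norm (Theorem~\ref{thm:limit}),
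\[
\big\|\mathbf g^{\JJ}_{\alpha,\varepsilon}-\mathbf g^{\mathbb I}_{\alpha,\varepsilon}\big\|=\frac s4\Big(s+\sqrt{s^2+20}\Big),\qquad s=\sqrt\alpha\,\|\nu\|,
\]
and \eqref{eq:conj} holds if and only if $\tilde\alpha/\alpha\to1$. The examples in \S\ref{sec:examples} show that the rate $\sqrt\alpha$ cannot be improved.

Universal moduli spaces of Higgs bundles have also been constructed by Collier, Toulisse and Wentworth \cite{CTW}, Hitchin \cite{H2} and Cao \cite{Cao}. The works \cite{CTW,H2} are the closest to ours after \cite{AGGT}. They study, on Riemann surfaces, the connection that appears in \eqref{eq:intro-metric} for $\lambda=0$ and its relation with the energy of harmonic maps, and we claim no novelty for that connection. The map $\nu$ is known from the non-abelian Gauss--Manin connection \cite{Ch} and from the second variation of the energy \cite{Ts}. For $\lambda=1$ and $u=0$, formula \eqref{eq:intro-metric} recovers the plurisubharmonicity of the energy, due to Toledo \cite{To} for surfaces and to Huang \cite{Hu} in higher dimensions.

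\section{Flat connections and the extended gauge group}\label{sec:flat}

In this section we fix notation, state the facts from non-abelian Hodge theory that we need, and compute the infinitesimal action of the symmetry group. Throughout, $(X,\omega)$ is a compact connected symplectic manifold of dimension $2n$, the data $G$, $B$, $E$ are as above, and $E^c$ is the complexification of $E$.

\subsection{The space of triples}

Let $\cJ$ be the space of almost complex structures compatible with $\omega$. Its tangent vectors $\dot J$ are the symmetric endomorphisms anticommuting with $J$. It has the complex structure $\dot J\mapsto J\dot J$, the K\"ahler metric $|\dot J|^2=\frac12\int_X\tr(\dot J^2)\,\omega^n/n!$, and the corresponding K\"ahler form $\omega_\cJ$. For $a,a'\in\Omega^1(\ad E)$ put $Ja=-a\circ J$ and
\[
\varpi(a,a')=\int_XB(a\wedge a')\wedge\frac{\omega^{n-1}}{(n-1)!},\qquad \langle a,a'\rangle=\varpi(a,Ja').
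\]
The skew form $\varpi$ does not depend on $J$ and is $J$-invariant, and $\langle\cdot,\cdot\rangle$ is the $L^2$ inner product.

Let $\cA$ be the space of connections on $E$, and let
\[
\cX=\cJ\times\cA\times\Omega^1(\ad E),\qquad W=\Omega^1(\ad E)\oplus\Omega^1(\ad E).
\]
A point $(J,A,\psi)\in\cX$ determines the connection $D=A+i\psi$ on $E^c$. We write tangent vectors as $v=(\dot J,w)$ with $w=(a,\dot\psi)\in W$, and we identify $w$ with $a+i\dot\psi\in\Omega^1(\ad E^c)$. Each $J$ gives $W$ the $L^2$ metric $\mathbf g$ and the orthogonal complex structures
\[
\bI(a,\dot\psi)=(Ja,-J\dot\psi),\qquad \bJ(a,\dot\psi)=(-\dot\psi,a),\qquad \bK(a,\dot\psi)=(-J\dot\psi,-Ja),
\]
which satisfy the quaternion relations, with $\bK=\bI\bJ$.

The variation of $J$ will always enter through
\[
m=\psi\circ\dot J\in\Omega^1(\ad E),\qquad \kappa=(m,0)\in W .
\]
Thus $\bI\kappa=(Jm,0)$, $\bJ\kappa=(0,m)$ and $\bK\kappa=(0,-Jm)$. Replacing $\dot J$ by $J\dot J$ replaces $\kappa$ by $\bI\kappa$. Writing $\delta$ for the derivative along $v$, we have
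\begin{equation}\label{eq:dJpsi}
\delta(J\psi)=J(\dot\psi+Jm),\qquad w-\bK\kappa=(a,\dot\psi+Jm).
\end{equation}
Finally, for $\zeta\in\Omega^0(\ad E)$ put $X_\zeta=(d_A\zeta,[\psi,\zeta])$, and let $\cO\subset W$ be the space of all $X_\zeta$. Since $X_\zeta$ corresponds to $d_D\zeta$, the $d_D$-exact $1$-forms make up $\cO+\bJ\cO$.

\subsection{Harmonic triples}

We call $(J,A,\psi)$ \emph{harmonic} if $J$ is integrable and
\begin{equation}\label{eq:harm}
F_A=\tfrac12[\psi\wedge\psi],\qquad d_A\psi=0,\qquad d_A^*\psi=0 .
\end{equation}
The first two equations say that $D$ is flat. Put
\[
\varphi=\psi+iJ\psi=2\psi^{1,0},\qquad D''=\dbar_A+i\psi^{1,0},\qquad D'=\partial_A+i\psi^{0,1}.
\]

\begin{theorem}[Donaldson \cite{D1}, Corlette \cite{Co}, Simpson {\cite[\S\S1--2]{Si}}]\label{thm:nah}
Let $J$ be integrable and $D$ flat.
\begin{enumerate}
\item If $D$ is irreducible, its complex gauge orbit contains a solution of \eqref{eq:harm}, unique up to gauge transformations of $E$.
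\item If \eqref{eq:harm} holds, then $d_A\varphi=0$, $[\varphi\wedge\varphi]=0$ and $(D'')^2=0$.
\item If \eqref{eq:harm} holds, the Laplacians of $d_D$, $D'$ and $D''$ on $\ad E^c$-valued forms satisfy $\Delta_D=2\Delta_{D'}=2\Delta_{D''}$.
\end{enumerate}
\end{theorem}

The last equation in \eqref{eq:harm} means that $\varpi(d_A\zeta,J\psi)=0$ for all $\zeta$. By \eqref{eq:dJpsi}, the derivative of this expression is $-\langle[\psi,\zeta],a\rangle+\langle d_A\zeta,\dot\psi+Jm\rangle$. So the linearization of \eqref{eq:harm} is
\begin{equation}\label{eq:lin}
d_D(a+i\dot\psi)=0,\qquad w-\bK\kappa\perp\bJ\cO .
\end{equation}
Let $\cH\subset W$ be the kernel of $\Delta_D$, so that $\cH\cong H^1(X,d_D)$. The next lemma is the familiar linear algebra of a hyperk\"ahler quotient \cite{H1,HKLR,F1}.

\begin{lemma}\label{lem:orth}
At a harmonic triple, $\cH$ is invariant under $\bI,\bJ,\bK$, and the spaces $\cH$, $\cO$, $\bI\cO$, $\bJ\cO$, $\bK\cO$ are mutually orthogonal. Moreover,
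\begin{equation}\label{eq:psi}
(\psi,0)\perp\cO+\bI\cO+\bJ\cO .
\end{equation}
\end{lemma}

\begin{proof}
The operator $\bJ$ is multiplication by $i$, so it preserves $\cH$. Let $J$ act on $(p,q)$-forms by $i^{q-p}$, and let a bar denote conjugation with respect to $\ad E$. The antilinear isometry $\gamma\mapsto J\bar\gamma$ conjugates $D''$ into $-iD'$. It therefore preserves $\cH$, by Theorem~\ref{thm:nah}(3), and on $W$ it equals $\bI$. As $\cH\perp\cO$, it follows that $\cH$ is orthogonal to the other four spaces.

The vector $(0,X_\chi)$ is tangent to a gauge orbit, so it solves \eqref{eq:lin}. Hence $\cO\perp\bJ\cO$. Extending $\varpi$ complex bilinearly, Stokes' theorem gives
\[
0=\varpi(d_D\zeta,d_D\chi)=\mathbf g(\bI X_\zeta,X_\chi)-i\,\mathbf g(\bK X_\zeta,X_\chi).
\]
So $\cO$ is also orthogonal to $\bI\cO$ and $\bK\cO$. The remaining relations follow by applying $\bI,\bJ,\bK$.

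The inner products of $(\psi,0)$ with $X_\zeta$, $\bI X_\zeta$ and $\bJ X_\zeta$ are $\langle\psi,d_A\zeta\rangle$, $-\varpi(\psi,d_A\zeta)$ and $-\langle\psi,[\psi,\zeta]\rangle$. They vanish because $d_A^*\psi=0$, $d_A\psi=0$ and $B$ is invariant, respectively.
\end{proof}

For fixed $J$, the restriction of $(\mathbf g,\bI,\bJ,\bK)$ to $\cH$ is the hyperk\"ahler structure of the moduli space of flat connections, found by Hitchin \cite{H1} for $n=1$ and by Fujiki \cite{F1} in general.

\subsection{The action of the extended gauge group}

Let $\tG$ be the group of automorphisms of $E$ that cover elements of the Hamiltonian group $\Ham=\Ham(X,\omega)$. We use three facts from \cite[\S1.3]{AGG}. The projection $\tG\to\Ham$ is onto. Given $A$, the Lie algebra of $\tG$ is the sum of $\Omega^0(\ad E)$ and the $A$-horizontal lifts of Hamiltonian vector fields. The horizontal lift of a vector field $\eta$ moves $A$ in the direction $\eta\lrcorner F_A$, up to sign.

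It follows that the tangent space to the $\tG$-orbit of $(J,A,\psi)$ is spanned by the vectors $(0,X_\zeta)$ and
\[
Y_\eta=\big(L_\eta J,\ \eta\lrcorner F_A,\ d_A(\psi(\eta))+\eta\lrcorner d_A\psi\big),\qquad \eta\text{ Hamiltonian}.
\]

\begin{lemma}\label{lem:orbit}
Let $(J,A,\psi)$ be harmonic, and let $\eta$ be any vector field with $L_\eta J\in T_J\cJ$. Put $\zeta=\psi(\eta)$ and $\chi=(J\psi)(\eta)$. Then for the vector $Y_\eta$,
\[
w=\bJ X_\zeta,\qquad \kappa=\bI X_\zeta-X_\chi .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:harm}, $w=(-[\psi,\zeta],d_A\zeta)=\bJ X_\zeta$. By Theorem~\ref{thm:nah}(2), we also have $d_A(J\psi)=0$ and $F_A=\frac12[J\psi\wedge J\psi]$. The second identity gives $a=-J[\psi,\chi]$. The variation $\delta(J\psi)$ is the Lie derivative of $J\psi$ along the horizontal lift of $\eta$, so the first identity gives $\delta(J\psi)=d_A\chi$. Now \eqref{eq:dJpsi} reads $w-\bK\kappa=\bK X_\chi$, and we solve for $\kappa$.
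\end{proof}

\section{The twistor family and the coupled equations}\label{sec:family}

In this section we construct a family of complex structures and closed $(1,1)$-forms on $\cX$. We then show that the moment map equations of the member adapted to flat connections do not depend on the coupling constant.

\subsection{A family of closed $(1,1)$-forms}

For $\lambda\in\RR$ put
\[
t=\frac{1-\lambda^2}{1+\lambda^2},\qquad r=\frac{2\lambda}{1+\lambda^2},\qquad c=\frac{1+\lambda^2}{2},\qquad \bI_\lambda=t\bI+r\bJ .
\]
The complex structures $\bI_\lambda$ run along a great circle of the twistor sphere, with $\bI_0=\bI$ and $\bI_1=\bJ$. From $rc=\lambda$, $tc=1-c$, $r\lambda=1-t$ and $\lambda(1+t)=r$ we obtain
\begin{equation}\label{eq:quat}
\bI_\lambda(\lambda+c\bK)=r\bI+(c-t)\bJ,\qquad c\,\bI_\lambda\bK=\lambda\bI+(c-1)\bJ .
\end{equation}

\begin{definition}\label{def:family}
For $v=(\dot J,w)$ let $\Theta_\lambda(v)=w-(\lambda+c\bK)\kappa$. The almost complex structure $\JJ_\lambda$ on $\cX$ is the one acting on the pair $(\dot J,\Theta_\lambda)$ by
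\[
(\dot J,\Theta_\lambda)\longmapsto(J\dot J,\bI_\lambda\Theta_\lambda).
\]
For $\alpha>0$ and $\varepsilon=\pm1$ we put $\omega_{\lambda,\alpha}=\varepsilon\,\omega_\cJ+\alpha\,\sigma_\lambda$, where
\[
\sigma_\lambda(v_1,v_2)=\mathbf g\big(\bI_\lambda\Theta_\lambda(v_1),\Theta_\lambda(v_2)\big)-c^2\,\mathbf g(\bI\kappa_1,\kappa_2).
\]
\end{definition}

The sign $\varepsilon$ is fixed from now on. These objects are $\tG$-invariant, and $\omega_{\lambda,\alpha}$ has type $(1,1)$ for $\JJ_\lambda$. By \eqref{eq:quat},
\begin{equation}\label{eq:Jlambda}
\JJ_\lambda(\dot J,a,\dot\psi)=\big(J\dot J,\ tJa-r\dot\psi-t\lambda Jm,\ ra-tJ\dot\psi+tm\big).
\end{equation}
Thus $D$ is holomorphic for $\JJ_1$, while the Higgs field $\varphi$ is holomorphic for $\JJ_0$. Furthermore,
\begin{align*}
\omega_{0,\alpha}(v,\JJ_0v)&=\varepsilon|\dot J|^2+\alpha\big(|a|^2+|\dot\psi+\tfrac12Jm|^2-\tfrac14|m|^2\big),\\
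\omega_{1,\alpha}(v,\JJ_1v)&=\varepsilon|\dot J|^2+\alpha\big(|a-m|^2+|\dot\psi+Jm|^2-|m|^2\big).
\end{align*}
For $n=1$ these are the tensors $\mathbf g^{\mathbb I}_{\alpha,\varepsilon}$ and $\mathbf g^{\JJ}_{\alpha,\varepsilon}$ of \cite{AGGT}. (In the introduction of that paper the coefficient of $Jm$ in the first line is printed as $\alpha/2$. It must be read as $1/2$, since the form is defined there to be affine in $\alpha$.)

\begin{proposition}\label{prop:closed}
The form $\sigma_\lambda$ is closed for every $\lambda$. If $f=\frac12\langle\psi,\psi\rangle$ and $d^cf=-df\circ\JJ_1$, then $\sigma_1=dd^cf$ and
\begin{equation}\label{eq:dcf}
d^cf(v)=\mathbf g\big((\psi,0),\tfrac12\kappa-w\big).
\end{equation}
\end{proposition}

\begin{proof}
Consider the $2$-forms whose values on $(v_1,v_2)$ are
\begin{align*}
\beta&=\varpi(a_1,a_2)-\varpi(\dot\psi_1,\dot\psi_2),\\
\gamma&=\varpi(a_1,\delta_2(J\psi))+\varpi(\delta_1(J\psi),a_2),\\
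\tau&=\varpi(\dot\psi_1,\dot\psi_2)-\varpi(\delta_1(J\psi),\delta_2(J\psi)).
\end{align*}
They are closed, being pull-backs of constant forms under $(J,A,\psi)\mapsto(A,\psi,J\psi)$. By \eqref{eq:dJpsi},
\begin{gather*}
\beta=\mathbf g(\bI w_1,w_2),\qquad \gamma=\mathbf g\big(\bJ(w_1-\bK\kappa_1),w_2-\bK\kappa_2\big),\\
\tau=\mathbf g(\bJ\kappa_1,w_2)-\mathbf g(\bJ\kappa_2,w_1)-\mathbf g(\bI\kappa_1,\kappa_2).
\end{gather*}
We claim that
\begin{equation}\label{eq:comb}
\sigma_\lambda=t\beta+r\gamma+(t-c)\tau .
\end{equation}
By bilinearity and skew-symmetry there are two cases to check. If $\dot J_2=0$, then by \eqref{eq:quat} both sides equal
\[
\mathbf g\big(\bI_\lambda w_1-r\bI\kappa_1+(t-c)\bJ\kappa_1,\ w_2\big).
\]
Suppose instead that $w_1=w_2=0$. The vectors $\kappa_j,\bI\kappa_j$ lie in the first summand of $W$, the vectors $\bJ\kappa_j,\bK\kappa_j$ lie in the second, and $\mathbf g(\bJ\kappa_1,\bK\kappa_2)=\mathbf g(\bI\kappa_1,\kappa_2)$. So the right-hand side of \eqref{eq:comb} is $(c-t)\mathbf g(\bI\kappa_1,\kappa_2)$. The left-hand side is $\mathbf g(\bI\kappa_1,\kappa_2)$ times
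\[
r\lambda+c(c-t)-c^2=c-t .
\]
This proves the claim.

Next, $df=\langle\psi,\dot\psi+\frac12Jm\rangle$ by \eqref{eq:dJpsi}. As $\JJ_1$ replaces $\dot\psi$ by $a$ and $m$ by $Jm$, we get \eqref{eq:dcf}. Equivalently,
\[
d^cf=\varpi(J\psi,a)+\tfrac12\varpi(J\psi,\delta(J\psi))-\tfrac12\varpi(\psi,\dot\psi),
\]
and the exterior derivative of this is $\gamma-\tau=\sigma_1$.
\end{proof}

The family is tied to the twistor family of connections
\[
D_\lambda=A+\tfrac i2\big(\lambda^{-1}\varphi+\lambda\bar\varphi\big)=A+r^{-1}(i\psi-tJ\psi),\qquad\lambda\ne0 .
\]

\begin{lemma}\label{lem:Dlambda}
For $\lambda\ne0$ we have $\delta D_\lambda(\JJ_\lambda v)=i\,\delta D_\lambda(v)$. At a harmonic triple, $D_\lambda$ is flat.
\end{lemma}

\begin{proof}
By \eqref{eq:dJpsi} and \eqref{eq:Jlambda},
\[
r\,\delta D_\lambda(v)=ra-tJ\dot\psi+tm+i\dot\psi=\dot\psi(\JJ_\lambda v)+i\dot\psi(v),
\]
and this expression is complex linear in $v$. By Theorem~\ref{thm:nah}(2), the curvature of $D_\lambda$ at a harmonic triple is $F_A-\frac14[\varphi\wedge\bar\varphi]=F_A-\frac12[\psi\wedge\psi]=0$.
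\end{proof}

\subsection{Decoupling of the moment map equations}

By Fujiki \cite{F2} and Donaldson \cite{D2}, the scalar curvature is, up to a constant factor, a moment map for the action of $\Ham$ on $\cJ$. The $1$-form $d^cf$ is $\tG$-invariant, so $Y\mapsto-d^cf(Y)$ is a moment map for $\sigma_1$, where $Y$ runs over the infinitesimal actions. Combining the two gives a moment map for $\omega_{1,\alpha}$. In any dimension, we say that a triple solves the \emph{coupled harmonic equations} if $J$ is integrable, $D$ is flat and this moment map vanishes. For $n=1$ this is how \eqref{eq:intro} arises in \cite{AGGT}.

\begin{theorem}\label{thm:decouple}
For every $\alpha>0$, a triple solves the coupled harmonic equations if and only if it is harmonic and $S_J$ is constant.
\end{theorem}

\begin{proof}
By \eqref{eq:dcf}, $d^cf(0,X_\zeta)=-\langle\psi,d_A\zeta\rangle$. So the moment map vanishes on $\Omega^0(\ad E)$ exactly when $d_A^*\psi=0$. At a harmonic triple, Lemma~\ref{lem:orbit} and \eqref{eq:psi} give $d^cf(Y_\eta)=0$ for all Hamiltonian $\eta$. Only the scalar curvature term is left.
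\end{proof}

\begin{remark}
For $n=1$ the theorem can be read off from \eqref{eq:intro}. In an orthonormal frame, the first equation says that $\Lambda F_A=[\psi_1,\psi_2]$, and $B([\psi_1,\psi_2],\psi_j)=0$ for $j=1,2$.
\end{remark}

\section{Reduction to the moduli space}\label{sec:reduction}

The tensors of \S\ref{sec:family} can be indefinite or degenerate, so the usual orthogonal projection argument for K\"ahler quotients is not available. In this section we carry out the reduction by solving the linearized equations explicitly.

\subsection{The moduli space}\label{sub:moduli}

Let $J$ be integrable with $S_J$ constant. For a function $h$ with Hamiltonian vector field $\eta_h$, put $Ph=L_{\eta_h}J$. By the moment map property, the linearized integrability and cscK equations are $\dbar\dot J=0$ and $\dot J\perp J\im P$. Their solution space contains $\im P$, and $P^*P$ is elliptic. The solution space is therefore $\im P\oplus V_J$, where
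\[
V_J=\{\dot J\in T_J\cJ:\ \dbar\dot J=0,\ \ \dot J\perp\im P+J\im P\}
\]
is invariant under $J$.

Fix an open subset $\cB$ of the space of cscK structures in $\cJ$ modulo $\Ham$, and an open subset $\cM$ of the space of irreducible flat connections on $E^c$ modulo complex gauge transformations. We assume that both are \emph{smooth}. By this we mean that they are complex manifolds, that the quotient maps have smooth local sections, and that the differentials of the quotient maps identify the tangent spaces with the complex vector spaces $V_J$ and $H^1(X,d_D)$. Then $\omega_\cJ$ induces a K\"ahler form $\omega_\cB$ on $\cB$.

On a surface of genus at least two these conditions are standard. One may take for $\cB$ the whole quotient, on which see \cite{D2,AGGT}, and for $\cM$ all irreducible connections whose automorphism group is the centre \cite{Go}. In higher dimensions smoothness is a hypothesis.

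Let $\cS$ be the set of solutions of the coupled harmonic equations with $[J]\in\cB$ and $[D]\in\cM$, and let $\cU=\cS/\tG$.

\begin{proposition}\label{prop:product}
The map $(J,A,\psi)\mapsto([J],[D])$ induces a bijection $\cU\cong\cB\times\cM$, and $\cS\to\cB\times\cM$ has smooth local sections.
\end{proposition}

\begin{proof}
Parallel transport by a flat connection $D$ lifts any isotopy of $X$ to automorphisms of $E^c$ that preserve $D$. So $\tG$ preserves $[D]$, and the map is well defined. It is onto by Theorems~\ref{thm:nah}(1) and~\ref{thm:decouple}. Since $\tG\to\Ham$ is onto, two solutions with the same image can be moved so as to have the same $J$. They are then gauge equivalent by Theorem~\ref{thm:nah}(1).

Along the directions $\bJ X_\zeta$ of the complex gauge orbit, the linearization of $d_A^*\psi$ is the elliptic operator with quadratic form $|X_\zeta|^2$. It is invertible because $D$ is irreducible. By the implicit function theorem, the harmonic representative can be chosen to depend smoothly on $(J,D)$.
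\end{proof}

We give $\cU$ the smooth structure of this product and write $\pi\colon\cU\to\cB$ for the projection.

\subsection{The linearized equations}

The following lemma is the main step.

\begin{lemma}\label{lem:key}
Let $(J,A,\psi)$ be harmonic and let $\dot J\in T_J\cJ$ satisfy $\dbar\dot J=0$. There are unique $\nu=\nu(\dot J)\in\cH$ and $p,q\in\cO$ such that
\begin{equation}\label{eq:kappa}
\kappa=\nu+p-\bI q .
\end{equation}
The vector $(\dot J,w)$ solves \eqref{eq:lin} if and only if
\begin{equation}\label{eq:w}
w=u+\xi-\bJ q\qquad\text{for some }u\in\cH,\ \xi\in\cO .
\end{equation}
Replacing $\dot J$ by $J\dot J$ replaces $(\nu,p,q)$ by $(\bI\nu,q,-p)$. For the vectors $Y_\eta$ of Lemma~\ref{lem:orbit} we have $u=\nu=0$.
\end{lemma}

\begin{proof}
Define $T\colon W\to\Omega^1(\ad E^c)$ by $T(a,\dot\psi)=a^{0,1}+i\dot\psi^{1,0}$. Under our identification of the two spaces, $T=\frac12(1+\bK)$. So $T$ is invertible and preserves $\cH$. Also $T\bI=iT$ and $TX_\zeta=D''\zeta$. By Hodge theory for $D''$ and Theorem~\ref{thm:nah}(3), $T$ maps $\cH\oplus\cO\oplus\bI\cO$ onto the space of $D''$-closed $1$-forms.

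It is therefore enough to show that $D''T\kappa=0$. In holomorphic coordinates write $\psi^{1,0}=\psi_j\,dz^j$. Then
\[
T\kappa=m^{0,1}=\psi_j\,\dot J^j_{\bar k}\,d\bar z^k .
\]
By Theorem~\ref{thm:nah}(2), the $\psi_j$ are holomorphic and commute with each other. The first property and $\dbar\dot J=0$ give $\dbar_Am^{0,1}=0$. The second gives $[\psi^{1,0}\wedge m^{0,1}]=0$. This proves \eqref{eq:kappa}, and uniqueness follows from Lemma~\ref{lem:orth}.

By Hodge theory for $d_D$, the first equation in \eqref{eq:lin} says that $w=u+\xi+\bJ\xi'$ with $u\in\cH$ and $\xi,\xi'\in\cO$. Then
\[
w-\bK\kappa=(u-\bK\nu)+\xi+\bJ(\xi'+q)-\bK p ,
\]
so the second equation says that $\xi'=-q$. The last two assertions follow from $\bI\kappa=\bI\nu+q+\bI p$ and from Lemma~\ref{lem:orbit}.
\end{proof}

For $x\in\cS$, let $T_x\cS$ be the space of solutions $(\dot J,w)$ of \eqref{eq:lin} with $\dot J\in\im P\oplus V_J$. Let $b$ be the component of $\dot J$ in $V_J$. The differential of $\cS\to\cU$ is
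\begin{equation}\label{eq:diff}
T_x\cS\longrightarrow V_J\oplus\cH=T_{[x]}\cU,\qquad v\longmapsto(b,u).
\end{equation}
It is onto, by Lemma~\ref{lem:key}. Its kernel is the tangent space to the $\tG$-orbit: if $b=0$ and $u=0$, subtracting a suitable $Y_\eta$ makes $\dot J=0$, and then $w\in\cO$. Moreover $\nu(\dot J)=\nu(b)$.

The construction of $\nu$ is $\tG$-equivariant, and the projection onto $\cH$ varies smoothly along local sections because $\dim\cH$ is locally constant. So $\nu$ is a smooth bundle map from $\pi^*T\cB$ to the vertical tangent bundle of $\pi$.

\subsection{The reduced structures}

As in any K\"ahler reduction, the gauge-fixed tangent space is the largest complex subspace of the space of solutions of the linearized equations,
\[
N_{\lambda}=T_x\cS\cap\JJ_\lambda T_x\cS .
\]
For $(b,u)\in T\cU$ put $\theta_\lambda=u-(\lambda+c\bK)\nu(b)\in\cH$.

\begin{theorem}\label{thm:main}
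Let $\lambda\in\RR$ and $\alpha>0$.
\begin{enumerate}
\item At every $x\in\cS$, the map \eqref{eq:diff} restricts to an isomorphism $N_\lambda\cong T_{[x]}\cU$. The induced almost complex structure on $\cU$, again denoted $\JJ_\lambda$, acts by $(b,\theta_\lambda)\mapsto(Jb,\bI_\lambda\theta_\lambda)$.
\item The form $\omega_{\lambda,\alpha}$ descends to a closed $(1,1)$-form on $\cU$. The tensor $g_{\lambda,\alpha}=\omega_{\lambda,\alpha}(\cdot,\JJ_\lambda\cdot)$ is given by
\begin{equation}\label{eq:metric}
g_{\lambda,\alpha}=\varepsilon|b|^2+\alpha\big(|\theta_\lambda|^2-c^2|\nu(b)|^2\big).
\end{equation}
\item The structure $\JJ_\lambda$ on $\cU$ is integrable, and $\JJ_1$ is the product complex structure of $\cB\times\cM$.
\end{enumerate}
\end{theorem}

\begin{proof}
Substitute \eqref{eq:kappa} and \eqref{eq:w} in the definition of $\Theta_\lambda$ and use the second identity in \eqref{eq:quat}. We find that \eqref{eq:w} is equivalent to
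\begin{equation}\label{eq:Theta}
\Theta_\lambda(v)=\theta_\lambda+(\xi-\lambda p)+c\,(\bI_\lambda\bK q-\bK p).
\end{equation}
Applying $\bI_\lambda$ gives
\begin{equation}\label{eq:ITheta}
\Theta_\lambda(\JJ_\lambda v)=\bI_\lambda\theta_\lambda+\bI_\lambda(\xi-\lambda p)-c\,(\bI_\lambda\bK p+\bK q).
\end{equation}
The elements $1,\bI_\lambda,\bK,\bI_\lambda\bK$ form an orthonormal basis of the quaternions. So, by Lemma~\ref{lem:orth}, the spaces $\cH,\cO,\bI_\lambda\cO,\bK\cO,\bI_\lambda\bK\cO$ are mutually orthogonal.

To prove (1), let $v\in T_x\cS$. We have $J\dot J\in\im P\oplus V_J$ if and only if $\dot J=b$. The pair $(p,q)$ attached to $J\dot J$ is $(q,-p)$, so the last term of \eqref{eq:ITheta} is the one that \eqref{eq:Theta} requires of $\JJ_\lambda v$. Hence
\[
v\in N_\lambda\iff \dot J=b\ \text{ and }\ \xi=\lambda p .
\]
Each $(b,u)$ has exactly one lift of this kind. The formula for $\JJ_\lambda$ is the $\cH$-component of \eqref{eq:ITheta}.

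To prove (2), let $v_1,v_2\in T_x\cS$ and put $e=\mathbf g(q_1,p_2)-\mathbf g(p_1,q_2)$. By \eqref{eq:Theta}, \eqref{eq:ITheta} and \eqref{eq:kappa},
\begin{align*}
\mathbf g\big(\bI_\lambda\Theta_\lambda(v_1),\Theta_\lambda(v_2)\big)&=\mathbf g(\bI_\lambda\theta_{\lambda,1},\theta_{\lambda,2})+c^2e,\\
\mathbf g(\bI\kappa_1,\kappa_2)&=\mathbf g(\bI\nu_1,\nu_2)+e .
\end{align*}
The terms in $e$ cancel in $\sigma_\lambda$. Since $J\im P$ is orthogonal to $\im P\oplus V_J$, we obtain
\[
\omega_{\lambda,\alpha}(v_1,v_2)=\varepsilon\,\omega_\cB(b_1,b_2)+\alpha\,\mathbf g(\bI_\lambda\theta_{\lambda,1},\theta_{\lambda,2})-\alpha c^2\,\mathbf g\big(\bI\nu(b_1),\nu(b_2)\big).
\]
The right-hand side is a $(1,1)$-form on $\cU$ whose associated tensor is \eqref{eq:metric}. It equals the pull-back of $\omega_{\lambda,\alpha}$ by any local section, so it is closed by Proposition~\ref{prop:closed}.

For (3) we follow the method of \cite{H1,HKLR}, which derives integrability from a closed complex $2$-form. Let $\lambda\ne0$, and consider on $\cX$ the closed form
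\[
\Omega(v_1,v_2)=\varpi(\delta_1D_\lambda,\delta_2D_\lambda).
\]
It has type $(2,0)$ by Lemma~\ref{lem:Dlambda}. Let $\iota$ be a local section of $\cS\to\cU$. As $D_\lambda$ is flat on $\cS$, the form $\delta D_\lambda$ is $d_{D_\lambda}$-closed for vectors tangent to $\iota$, and $d_{D_\lambda}$-exact for vectors tangent to the orbits. By Stokes' theorem, $\iota^*\Omega$ may be computed on lifts to $N_\lambda$. So it is a closed $(2,0)$-form on an open subset of $\cU$.

When $\dot J_1=\dot J_2=0$ we have
\[
\operatorname{Re}\Omega=r^{-1}\mathbf g\big((r\bI-t\bJ)w_1,w_2\big),
\]
which is non-degenerate on $\cH$. Let $4k=\dim_\RR\cH$, and let $z_1,\dots,z_l$ be holomorphic coordinates on $\cB$. Then
\[
(\iota^*\Omega)^k\wedge\pi^*(dz_1\wedge\dots\wedge dz_l)
\]
is a closed, nowhere vanishing form of type $(2k+l,0)$ on a manifold of real dimension $2(2k+l)$. Hence $\JJ_\lambda$ is integrable. By (1), $\JJ_\lambda$ is smooth jointly in $\lambda$ and the point of $\cU$, so its Nijenhuis tensor also vanishes at $\lambda=0$.

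Finally, (1) and \eqref{eq:quat} give
\begin{equation}\label{eq:Jprod}
\JJ_\lambda(b,u)=\big(Jb,\ \bI_\lambda u+t(\bJ-\lambda\bI)\nu(b)\big),
\end{equation}
and $t=0$ when $\lambda=1$.
\end{proof}

Let $\|\nu\|$ be the operator norm of $\nu\colon V_J\to\cH$, regarded as a function on $\cU$.

\begin{corollary}\label{cor:signature}
The map $\pi$ is holomorphic for every $\JJ_\lambda$. On its fibres, $\JJ_\lambda$ restricts to $\bI_\lambda$, and $\omega_{\lambda,\alpha}$ restricts to $\alpha$ times the hyperk\"ahler form $\mathbf g(\bI_\lambda\cdot,\cdot)$. Furthermore:
\begin{enumerate}
\item If $\varepsilon=-1$, then $g_{\lambda,\alpha}$ is pseudo-K\"ahler of signature $(\dim_\RR\cM,\dim_\RR\cB)$ on all of $\cU$.
\item If $\varepsilon=1$, then $g_{\lambda,\alpha}$ is degenerate exactly where $(\alpha c^2)^{-1}$ is an eigenvalue of $\nu^*\nu$. It is K\"ahler exactly where $\alpha c^2\|\nu\|^2<1$.
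\end{enumerate}
In particular, $g_{1,\alpha}$ and $g_{0,4\alpha}$ have the same signature at every point.
\end{corollary}

\begin{proof}
By \eqref{eq:metric}, the complementary subspaces $\{b=0\}$ and $\{\theta_\lambda=0\}$ are orthogonal. The tensor is $\alpha|u|^2$ on the first and $\varepsilon|b|^2-\alpha c^2|\nu(b)|^2$ on the second.
\end{proof}

\begin{remark}
The form $d^cf$ vanishes on the orbit directions at points of $\cS$, by the proof of Theorem~\ref{thm:decouple}. So $\sigma_1=dd^cf$ also holds on $\cU$. Setting $u=0$ shows that the Levi form of the energy of a fixed flat connection is $|(1+\bK)\nu(b)|^2-|\nu(b)|^2=|\nu(b)|^2$, in agreement with \cite{To,Ts,Hu}.
\end{remark}

\begin{remark}
The circle action $\varphi\mapsto e^{-i\vartheta}\varphi$ preserves $\cS$ and commutes with $\tG$. Pulling back $\JJ_\lambda$ and $\omega_{\lambda,\alpha}$ by it gives the structures adapted to the connections $D_{e^{i\vartheta}\lambda}$. So nothing is lost by taking the twistor parameter real.
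\end{remark}

\section{The weak coupling limit}\label{sec:limit}

We now compare the members of the family as $\alpha\to0$. Write tangent vectors to $\cU$ as pairs $(b,\theta_0)$, where $\theta_0=u-\frac12\bK\nu(b)$, and put
\[
\hat g_\alpha=|b|^2+\alpha|\theta_0|^2,\qquad \hat\JJ_\lambda(b,\theta_0)=(Jb,\bI_\lambda\theta_0).
\]
The metric $\hat g_\alpha$ is Riemannian, and its fibres shrink at the same rate as those of $g_{\lambda,\alpha}$. The structure $\hat\JJ_\lambda$ is obtained from the Higgs bundle structure $\JJ_0$ by a twistor rotation of the fibres alone. We write $\|\cdot\|_\alpha$ for the pointwise operator norm, with respect to $\hat g_\alpha$, of a symmetric tensor or an endomorphism.

\begin{theorem}\label{thm:limit}
Assume that $\cM$ has positive dimension, and let $s=\sqrt\alpha\,\|\nu\|$.
\begin{enumerate}
\item For all $\lambda\in\RR$ and $\alpha>0$, at every point of $\cU$,
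\begin{align*}
\|g_{\lambda,\alpha}-g_{0,\alpha}\|_\alpha&=\frac{|\lambda|s}{4}\Big(|\lambda|s+\sqrt{\lambda^2s^2+4\lambda^2+16}\Big),\\
\|\JJ_\lambda-\hat\JJ_\lambda\|_\alpha&=\frac{\lambda^2s}{\sqrt{1+\lambda^2}} .
\end{align*}
Over a compact subset of $\cB$ we have $s\le C\sqrt{\alpha f}$, where $f$ is the energy and $C$ is a constant.
\item Let $\tilde\alpha=\tilde\alpha(\alpha)>0$. At any given point, $\|g_{\lambda,\alpha}-g_{0,\tilde\alpha}\|_\alpha\to0$ as $\alpha\to0$ if and only if $\tilde\alpha/\alpha\to1$. The convergence is then uniform on sets of bounded energy lying over compact subsets of $\cB$.
\item Fix $[J]\in\cB$ and holomorphic coordinates $z$ centred there, and substitute $z=\sqrt\alpha\,z'$ in $\cB\times\cM$. As $\alpha\to0$, the pair $(\alpha^{-1}g_{\lambda,\alpha},\JJ_\lambda)$ converges smoothly on compact subsets of $V_J\times\cM$ to
\[
\big(\varepsilon|\cdot|^2\oplus\mathbf g,\ \ J\oplus\bI_\lambda\big),
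\]
where $\cM$ carries the hyperk\"ahler structure defined by $J$.
\end{enumerate}
\end{theorem}

For $n=1$ and $\lambda=1$, parts (1) and (2) establish the conjecture \eqref{eq:conj}. Part (3) identifies the common limit. Its metric does not depend on $\lambda$, and its complex structures form the twistor family of the fibre.

\begin{proof}
Put $Q=\lambda+\frac12\lambda^2\bK$. Then $\theta_\lambda=\theta_0-Q\nu(b)$, and $Q$ multiplies norms by $|Q|=(\lambda^2+\lambda^4/4)^{1/2}$. Since $|Q|^2-c^2+\frac14=\frac12\lambda^2$, formula \eqref{eq:metric} gives
\begin{equation}\label{eq:difference}
g_{\lambda,\alpha}-g_{0,\alpha}=\alpha\Big(-2\,\mathbf g\big(\theta_0,Q\nu(b)\big)+\tfrac12\lambda^2|\nu(b)|^2\Big).
\end{equation}
Let $y_1=\sqrt\alpha\,|\theta_0|$ and $y_2=|b|$, so that $\hat g_\alpha=y_1^2+y_2^2$. The absolute value of \eqref{eq:difference} is at most
\[
2|Q|s\,y_1y_2+\tfrac12\lambda^2s^2y_2^2 .
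\]
Equality holds when $b$ attains the norm of $\nu$ and $\theta_0$ points along $-Q\nu(b)$. So the norm of \eqref{eq:difference} is the largest eigenvalue of this quadratic form in $(y_1,y_2)$, namely
\[
\tfrac14\lambda^2s^2+\sqrt{\tfrac1{16}\lambda^4s^4+|Q|^2s^2}.
\]
This is the first formula.

By Theorem~\ref{thm:main}(1), $\JJ_\lambda$ sends $\theta_0$ to $\bI_\lambda\theta_\lambda+Q\bI\nu(b)$. Hence $\JJ_\lambda-\hat\JJ_\lambda$ sends $(b,\theta_0)$ to the vertical vector
\[
(Q\bI-\bI_\lambda Q)\,\nu(b)=\frac{\lambda^2}{1+\lambda^2}\,(\lambda\bI-\bJ)\,\nu(b).
\]
This gives the second formula.

To bound $s$, represent $b$ by a vector $\dot J$ tangent to a smooth local section over $\cB$. By \eqref{eq:kappa}, $|\nu(b)|\le|m|\le\|\dot J\|_{C^0}\sqrt{2f}$. The ratio $\|\dot J\|_{C^0}/|b|$ is locally bounded on $\cB$. This proves (1).

For (2), note that $g_{\lambda,\alpha}-g_{0,\tilde\alpha}=(1-\tilde\alpha/\alpha)\hat g_\alpha$ on vertical vectors, so the condition is necessary. Conversely,
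\[
g_{0,\alpha}-g_{0,\tilde\alpha}=(\alpha-\tilde\alpha)\big(|\theta_0|^2-\tfrac14|\nu(b)|^2\big)
\]
has norm at most $|1-\tilde\alpha/\alpha|\max(1,s^2/4)$. Together with (1), this proves sufficiency and uniformity.

For (3), the substitution gives $b=\sqrt\alpha\,b'$, and \eqref{eq:metric} becomes
\[
\alpha^{-1}g_{\lambda,\alpha}=\varepsilon|b'|^2+\big|u-\sqrt\alpha\,(\lambda+c\bK)\nu(b')\big|^2-\alpha c^2|\nu(b')|^2 .
\]
The coefficients are smooth functions on $\cB\times\cM$, evaluated at $z=\sqrt\alpha\,z'$. So the tensor converges with all its derivatives to the stated limit. The same argument applies to \eqref{eq:Jprod}.
\end{proof}

\section{Examples on Riemann surfaces}\label{sec:examples}

Both the signature and the error in the weak coupling limit are governed by $\nu$. We finish by studying this map when $X$ is a surface of genus at least two. In this case $L_\eta J\in T_J\cJ$ for every vector field $\eta$, and $JL_\eta J=L_{J\eta}J$. The orthogonal complement of all the $L_\eta J$ is the space $V_J^0\subset V_J$ of harmonic Beltrami differentials, which is the tangent space to Teichm\"uller space.

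\begin{example}
The space $\cB$ fibres over Teichm\"uller space. The fibres are copies of $H^1(X,\RR)$, which records the flux of symplectic isotopies. Their tangent vectors have the form $L_\eta J$, so $\nu$ vanishes on them by Lemma~\ref{lem:key}. By \eqref{eq:metric}, the fibre of $\cU$ over a point of Teichm\"uller space is therefore the metric product of this flux factor and $(\cM,\alpha\mathbf g)$, for every $\lambda$.
\end{example}

\begin{example}
Suppose that the Hopf differential $B(\varphi,\varphi)$ is not identically zero. Let $b\neq0$ be the trace-free part of the endomorphism associated with the symmetric tensor $B(\psi,\psi)$. For every $\dot J$, equations \eqref{eq:psi} and \eqref{eq:kappa} give
\[
\mathbf g\big(\nu(\dot J),(\psi,0)\big)=\langle\psi\circ\dot J,\psi\rangle=\int_X\tr(\dot Jb)\,\omega .
\]
Taking $\dot J=L_\eta J$ shows that $b\in V_J^0$. Taking $\dot J=b$ then shows that $\nu(b)\ne0$. At such a point the difference of the two metrics in \eqref{eq:conj}, with $\tilde\alpha=\alpha$, is non-zero for every $\alpha>0$. Its norm is asymptotic to $\frac{\sqrt5}{2}\|\nu\|\sqrt\alpha$.
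\end{example}

\begin{example}
Let $D$ be the composition of the representation uniformizing $(X,J)$ with a principal embedding in the complexification of $G$. The harmonic map is totally geodesic, so $\psi$ is parallel. For $b\in V_J^0$ it follows that $\partial_Am^{0,1}=0$. On a surface this means that $m^{0,1}$ is both $D'$-closed and $D''$-closed, and so it is harmonic by the K\"ahler identities of \cite[\S2]{Si}. Thus $\nu(b)=\kappa$.

Pointwise we have $|m|^2=\frac12\tr(b^2)|\psi|^2$, and $|\psi|$ is constant. Hence $\nu^*\nu$ is multiplication by $2f/\mathrm{Vol}(X)$ on $V_J^0$, and it is zero on the orthogonal complement of $V_J^0$ in $V_J$. For $\varepsilon=1$, the tensor $g_{\lambda,\alpha}$ is therefore positive definite at this point if and only if
\[
\alpha<\frac{2\,\mathrm{Vol}(X)}{(1+\lambda^2)^2f},
\]
and when equality holds it has a kernel of real dimension $\dim_\RR V_J^0$.
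\end{example}

\begin{thebibliography}{99}

\bibitem{AGG} L. \'Alvarez-C\'onsul, M. Garcia-Fernandez and O. Garc\'ia-Prada, \emph{Coupled equations for K\"ahler metrics and Yang--Mills connections}, Geom. Topol. \textbf{17} (2013) 2731--2812.

\bibitem{AGGT} L. \'Alvarez-C\'onsul, M. Garcia-Fernandez, O. Garc\'ia-Prada and S. Trautwein, \emph{Universal Hitchin moduli spaces}, \texttt{arXiv:2512.07553} (2025).

\bibitem{Cao} S. Cao, \emph{An analytic construction of the universal moduli space of $\mathrm{SL}_r(\mathbb C)$-Higgs bundles}, \texttt{arXiv:2609.25807} (2026).

\bibitem{Ch} T. Chen, \emph{The associated map of the nonabelian Gauss--Manin connection}, Cent. Eur. J. Math. \textbf{10} (2012) 1407--1421.

\bibitem{CTW} B. Collier, J. Toulisse and R. Wentworth, \emph{Higgs bundles, isomonodromic deformations and minimal surfaces}, preprint (2025).

\bibitem{Co} K. Corlette, \emph{Flat $G$-bundles with canonical metrics}, J. Differential Geom. \textbf{28} (1988) 361--382.

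\bibitem{D1} S. K. Donaldson, \emph{Twisted harmonic maps and the self-duality equations}, Proc. London Math. Soc. \textbf{55} (1987) 127--131.

\bibitem{D2} S. K. Donaldson, \emph{Remarks on gauge theory, complex geometry and $4$-manifold topology}, in `Fields Medallists' lectures', World Scientific, 1997, 384--403.

\bibitem{F1} A. Fujiki, \emph{Hyperk\"ahler structure on the moduli space of flat bundles}, in `Prospects in complex geometry', Lecture Notes in Math. \textbf{1468}, Springer, 1991, 1--83.

\bibitem{F2} A. Fujiki, \emph{Moduli space of polarized algebraic manifolds and K\"ahler metrics}, Sugaku Expo. \textbf{5} (1992) 173--191.

\bibitem{Go} W. M. Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. \textbf{54} (1984) 200--225.

\bibitem{H1} N. J. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. \textbf{55} (1987) 59--126.

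\bibitem{H2} N. J. Hitchin, \emph{A universal Higgs bundle moduli space}, \texttt{arXiv:2603.21712} (2026).

\bibitem{HKLR} N. J. Hitchin, A. Karlhede, U. Lindstr\"om and M. Ro\v cek, \emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. \textbf{108} (1987) 535--589.

\bibitem{Hu} C.-H. Huang, \emph{Plurisubharmonicity of the Dirichlet energy and deformations of polarized manifolds}, preprint (2021).

\bibitem{Si} C. T. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{75} (1992) 5--95.

\bibitem{To} D. Toledo, \emph{Hermitian curvature and plurisubharmonicity of energy on Teichm\"uller space}, Geom. Funct. Anal. \textbf{22} (2012) 1015--1032.

\bibitem{Ts} O. To\v si\'c, \emph{Non-strict plurisubharmonicity of energy on Teichm\"uller space and Hitchin fibration}, Int. Math. Res. Not. (2024).

\end{thebibliography}
\end{document}
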